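\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\phia}{\varphi_{{\rm p},\alpha}}

\title[Long-range walks on a point process]{Optimal criteria for recurrence and transience of long-range random walks on a point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reversible walk which jumps between the points of a random subset of $\R^d$ with weights $\varphi(|x-y|)$. We characterize the non-increasing $\varphi$ for which the walk is transient on \emph{every} stationary point process; for $d\le2$ we assume that the rescaled tail of $\varphi$ is monotone. The answer is an $L^1$, $L^2$ or $L^\infty$ condition according as $d=1$, $d=2$ or $d\ge3$. We also find the optimal exponents and constants in the criteria of Caputo, Faggionato and Gaudilli\`ere. In particular, for $\varphi(t)=1\wedge t^{-d-\alpha}$ their void exponent $3d+\alpha$ is replaced by $0$ if $\alpha<d$ and by $(d+\alpha)/(d-1)$ if $\alpha\ge d\ge3$.

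\medskip
\noindent{\em MSC-class:} 60K37; 60G55; 60J45
\end{abstract}

\maketitle

\section{Introduction and results}

Let $S\subset\R^d$ be locally finite and let $\varphi:(0,\infty)\to(0,1]$. The random walk $(S,\varphi)$ moves from $x\in S$ to $y\in S\setminus\{x\}$ with probability
$$
\frac{\varphi(|x-y|)}{w_S(x)},\qquad w_S(x):=\sum_{z\in S\setminus\{x\}}\varphi(|x-z|).
$$
We take $S$ to be a simple point process with law $\bbP$, and we always suppose that a.s.\ $S\ne\emptyset$ and $0<w_S<\infty$ on $S$. We also suppose throughout that \emph{$\varphi$ is non-increasing and $\int_0^\infty t^{d-1}\varphi(t)\,dt<\infty$}. By Rayleigh's principle, each transience statement below extends to all measurable $\varphi'\ge c\varphi$, and each recurrence statement to all $\varphi'\le C\varphi$.

The basic example is $\phia(t)=1\wedge t^{-d-\alpha}$, $\alpha>0$. The lattice walk $(\Z^d,\phia)$ is transient iff $\alpha<d$ or $d\ge3$. The question is how irregular $S$ may be before $(S,\varphi)$ and $(\Z^d,\varphi)$ cease to have the same type.

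We write $B_{x,t}$ for the open ball of center $x$ and radius $t$, $Q_x$ for the unit cube of center $x$, and $S(A)$ for the number of points of $S$ in $A$. The voids of $S$ are measured by
$$
\psi(t):=\sup_{x\in\Z^d}\bbP\bigl(S(B_{x,t})=0\bigr).
$$

\subsection{Known results}
The main theorem of Caputo, Faggionato and Gaudilli\`ere \cite[Theorem 1.2]{CFG} has three parts.

\smallskip
\noindent (A) If $\alpha<d$ or $d\ge3$, and $\psi(t)\le Ct^{-\gamma}$ for some $\gamma>3d+\alpha$, then $(S,\phia)$ is a.s.\ transient.

\smallskip
\noindent (B) If $d\ge3$ and, for some $a,\beta>0$,
\begin{equation}\label{expo}
\int_0^\infty e^{at^\beta}\psi(t)\,dt<\infty,
\end{equation}
then $(S,e^{-\delta t^\beta})$ is a.s.\ transient for all sufficiently small $\delta>0$.

\smallskip
\noindent (C) If $\sup_{x\in\Z^d}\bbE[S(Q_x)^2]<\infty$, then $(S,\varphi)$ is a.s.\ recurrent provided that $\Z^d$ is recurrent with the conductances $\sup_{u\in Q_x,v\in Q_y}\varphi(|u-v|)$.

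\smallskip
These authors note that (A) and (B) are not optimal, and they refine (A) for $d=1$ under a moment condition on the spacings. Rousselle \cite{R} later treated Delaunay, Gabriel and Voronoi graphs. His main transience theorem assumes exponentially small void probabilities and a finite range of dependence. B\"aumler \cite{B} gave electrical proofs of the classification on the lattice, and recurrence of long-range percolation clusters is studied in \cite{B,BLM}. To our knowledge, (A)--(C) have remained the best general criteria for the present model.

\subsection{Stationary processes}
Our main result makes no assumption on voids, moments or mixing. Define
$$
T(t):=\int_t^\infty s^{d-1}\varphi(s)\,ds,\qquad \Lambda(t):=t^d\,T(t).
$$
Up to constants, $\Lambda(t)$ is the total conductance of the lattice edges that are longer than $t$ and start in a given box of side $t$.

\begin{Th}\label{main}
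If $d\le2$, suppose that $\Lambda$ is monotone on some half-line $[t_0,\infty)$. Consider the condition
\begin{equation}\label{U}
\begin{cases}
\ \displaystyle\int_1^\infty\frac{dt}{t\,\Lambda(t)}<\infty&\text{if }d=1,\\[3mm]
\ \displaystyle\int_1^\infty\frac{dt}{t\,\Lambda(t)^2}<\infty&\text{if }d=2,\\[3mm]
\ \displaystyle\sup_{t\ge1}\frac1{\Lambda(t)}<\infty&\text{if }d\ge3.
\end{cases}
\end{equation}

\noindent (i) If \eqref{U} holds, then $(S,\varphi)$ is a.s.\ transient for every stationary point process $S$.

\smallskip
\noindent (ii) If \eqref{U} fails, there is a stationary ergodic point process $S$, contained in a translate of $\Z^d$, such that $(S,\varphi)$ is a.s.\ recurrent.
\end{Th}

Adding a uniform random shift shows that (i) also covers processes which are only $\Z^d$-stationary. The hypothesis on $\Lambda$ holds whenever $t^{2d}\varphi(t)$ is eventually monotone.

For $\phia$, condition \eqref{U} holds iff $\alpha<d$ or $\alpha=d\ge3$. A finer example is $d=2$ and $\varphi(t)=t^{-4}(\log t)^b$ for large $t$. The Fourier criterion \cite[Section 8]{Sp} shows that $(\Z^2,\varphi)$ is transient iff $b>0$. By Theorem \ref{main}, all stationary processes are transient iff $b>1/2$.

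Part (i) is proved in Section \ref{stat}, and part (ii) in Subsections \ref{empty} and \ref{low}.

\subsection{Optimal conditions on voids and moments}
The next three theorems give the sharp forms of (A), (B) and (C). Stationarity is not assumed in their sufficient conditions. By a \emph{recurrent example} we mean a process $S$, contained in a translate of $\Z^d$, for which the walk in question is a.s.\ recurrent.

\begin{Th}\label{poly}
Let $\varphi=\phia$, and let $\zeta:(0,\infty)\to(0,1]$ be non-increasing.

\smallskip
\noindent (i) Let $\alpha<d$. The walk is a.s.\ transient if $\int_e^\infty\frac{\psi(t)}{t\log t}\,dt<\infty$. If $\int_e^\infty\frac{\zeta(t)}{t\log t}\,dt=\infty$, there is a recurrent example with $\psi\le\zeta$ on $[2,\infty)$.

\smallskip
\noindent (ii) Let $\alpha\ge d\ge3$ and set
$$
\gamma_c:=\frac{d+\alpha}{d-1}.
$$
The walk is a.s.\ transient if $\int_1^\infty t^{\gamma_c-1}\psi(t)\,dt<\infty$. There is a recurrent example with $\psi(t)\le Ct^{-\gamma_c}$. If $\alpha>d$ and $\int_1^\infty\zeta(t)\,dt/t=\infty$, there is a stationary ergodic recurrent example with $\psi(t)\le C\zeta(t)t^{-\gamma_c}$.
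\end{Th}

Thus the exact range of validity of (A) is $\gamma>0$ when $\alpha<d$, and $\gamma>\gamma_c$ when $\alpha\ge d\ge3$. At $\alpha=d\geq3$ the example cannot be stationary, by Theorem \ref{main}.

\begin{Th}\label{stretched}
Let $d\ge3$, $a,\beta>0$ and $\varphi(t)=e^{-\delta t^\beta}$. Set $\delta_c:=(d-1)\,a\,2^{-\beta}$. If $0<\delta<\delta_c$, then \eqref{expo} implies a.s.\ transience. If $\delta>\delta_c$, there is a stationary ergodic recurrent example satisfying \eqref{expo}.
\end{Th}

\begin{Th}\label{moments}
(i) Let $d=1$ and $\sup_{x\in\Z}\bbE[S(Q_x)]<\infty$. If $(\Z,\varphi)$ is recurrent, then $(S,\varphi)$ is a.s.\ recurrent.

\smallskip
\noindent (ii) Let $d\in\{1,2\}$. There is a stationary ergodic process with $\bbE[S(Q_0)^p]<\infty$ for all $0<p<d$, such that $(S,\varphi)$ is a.s.\ transient for $\varphi=\varphi_{{\rm p},1}$ if $d=1$, and for every $\varphi$ if $d=2$.
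\end{Th}

So the optimal order of the moment in (C) is $d$. Combining Theorems \ref{main} and \ref{moments} with (C) gives the following.

\begin{Cor}
Let $S$ be stationary. Then $(S,\phia)$ has a.s.\ the type of $(\Z^d,\phia)$ if $d\le2$ and $\bbE[S(Q_0)^d]<\infty$, or if $d\ge3$ and $\alpha\le d$. For $\alpha>d\ge3$ this fails for some stationary ergodic $S$.
\end{Cor}

The transience statements of Theorems \ref{poly} and \ref{stretched} are proved in Section \ref{voids}, and the examples are built in Section \ref{walls}. Theorem \ref{moments} is proved in Section \ref{onetwo}. Three borderline questions are left open: Theorem \ref{main} for non-monotone $\Lambda$ in $d\le2$; the value $\delta=\delta_c$; and the exact integral test, beyond the exponent $\gamma_c$, for non-stationary processes when $\alpha=d\ge3$.

\subsection{Resistor networks and methods}
For $f:S\to\R$ put
$$
\cD(f):=\frac12\sum_{y\ne z\in S}\varphi(|y-z|)\bigl(f(y)-f(z)\bigr)^2 .
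$$
We use two standard facts, see \cite[Chapter 2]{LP}.

\smallskip
\noindent (T) The walk is transient if there are a finite $K\subset S$ and $c>0$ such that $\cD(f)\ge c$ for all finitely supported $f$ equal to $1$ on $K$.

\smallskip
\noindent (R) The walk is recurrent if there are finitely supported $f_n\to1$ pointwise with $\sup_n\cD(f_n)<\infty$.

\smallskip
Fact (T) is the Dirichlet principle. For (R), recall that transience is equivalent to the existence of a unit flux of finite energy from some $x$ to infinity \cite{L}. The pairing of such a flux with the gradient of $f_n$ equals $f_n(x)\to1$, whereas these gradients tend weakly to zero.

To verify (T) we follow averages of $f$ over balls whose centers move along a random ray. For $d\ge3$ we use at each point the smallest radius above which $S$ has its typical density. For $d=2$ the current must be shared among many radii, and their number is chosen according to the law of that smallest radius. This choice produces the $L^2$ condition.

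Several ingredients are borrowed. Random rays are an instance of the method of random paths \cite[Chapter 2]{LP}. Lipschitz minimal radii come from stochastic homogenization \cite{GNO}. Describing a nonlocal energy by averages over balls is the idea of hyperbolic fillings \cite{BP}. The function in Lemma \ref{otel} is Otelbaev's, see \cite{FNR}. The dyadic estimate in Subsection \ref{small} is dual to a flux used in \cite{B}. Randomly shifted periodic obstacles at many scales were used for another purpose in \cite{BBT}.

Below, $c$ and $C$ are positive constants which may change from line to line.

\section{Transience for stationary processes}\label{stat}

\subsection{Two preliminary lemmas}

\begin{Le}\label{chain}
Let $\tau:[r_0,\infty)\to[1,\infty)$ be $2$-Lipschitz and let $0<\eta\le1/4$. Let $u,g$ be measurable functions on $[r_0,\infty)$ with $u(r_0)=1$ and $u(r)\to0$ as $r\to\infty$. Suppose that $|u(r')-u(r)|\le g(r)$ whenever $|r'-r|\le\eta\tau(r)$. Then $\int_{r_0}^\infty g(r)\,dr/\tau(r)\ge\eta/8$.
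\end{Le}

\begin{proof}
Set $r_{n+1}=r_n+\eta\tau(r_n)/2$. For $r\in[r_n,r_{n+1}]$ we have $|\tau(r)-\tau(r_n)|\le\tau(r_n)/4$. Hence both endpoints are within $\eta\tau(r)$ of $r$, and $|u(r_{n+1})-u(r_n)|\le2g(r)$. Also $\int_{r_n}^{r_{n+1}}dr/\tau\ge\eta/4$. Integrate and sum over $n$.
\end{proof}

\begin{Le}\label{radius}
Let $S$ be stationary. There are a random variable $\theta>0$ and a stationary random field $h:\R^d\to[1,\infty)$ such that, a.s., $h$ is $\frac18$-Lipschitz and
\begin{equation}\label{dens}
S(B_{x,h(x)+s})\ge\theta s^d\qquad\text{for all }x\in\R^d,\ s>0 .
\end{equation}
\end{Le}

\begin{proof}
Set $\theta=\frac12\min\{1,\liminf_{s\to\infty}s^{-d}S(B_{0,s})\}$, which is invariant under translations of $S$. By the ergodic theorem, $\{x:S(B_{x,1})\ge1\}$ has asymptotic density $\bbP(S(B_{0,1})\ge1\,|\,\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-field. On the event where this vanishes, $S$ is a.s.\ empty. Therefore $\theta>0$ a.s.

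Let $h_0(x)$ be the least $t\ge1$ such that $S(B_{x,t+s})\ge\theta s^d$ for all $s>0$. This field is finite, stationary and $1$-Lipschitz. For $v\in\mathbb Q^d$, the increments of $n\mapsto h_0(nv)$ are bounded and stationary, so $h_0(nv)/n$ converges a.s. The limit is $0$, since the law of $h_0(nv)$ does not depend on $n$. Using finitely many $v$ at a time and the Lipschitz property, we get $h_0(x)=o(|x|)$ a.s. Thus $h(x):=\sup_y\{h_0(y)-|x-y|/8\}$ is finite, and it has all the required properties.
\end{proof}

\subsection{Energy estimates}
Fix a realization as in Lemma \ref{radius}. In this section constants may depend on it, but never on $f$. For finitely supported $f$ and $t\ge h(x)$, let $F(x,t)$ be the mean of $f$ over $S\cap B_{x,2t}$. This set has at least $\theta t^d$ points. Define also
$$
G(x,t)^2:=t^{-d}\min_{a\in\R}\sum_{y\in S\cap B_{x,4t}}(f(y)-a)^2,\qquad
E(t):=t^{-d}\int_{\{h\le t\}}G(x,t)^2\,dx .
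$$

\begin{Le}\label{ray}
Let $|\omega|=1$ and let $\tau$ be $2$-Lipschitz on $[r_0,\infty)$, with $h(r\omega)\le\tau(r)\le2r$. If $f=1$ on $S\cap B_{0,5r_0}$, then
$$
\int_{r_0}^\infty G(r\omega,\tau(r))\,\frac{dr}{\tau(r)}\ge c,
$$
where $c$ does not depend on $\omega$ or $\tau$.
\end{Le}

\begin{proof}
Put $u(r)=F(r\omega,\tau(r))$, so that $u(r_0)=1$. We have $|F(x,t)|\le\|f\|_1/(\theta t^d)$, and $F(x,t)=0$ unless $B_{x,2t}$ meets the support of $f$. Hence $u(r)\to0$.

If $|r'-r|\le\tau(r)/4$, then $\tau(r)/2\le\tau(r')\le3\tau(r)/2$. So $B_{r'\omega,2\tau(r')}$ lies in $B_{r\omega,4\tau(r)}$ and contains at least $\theta(\tau(r)/2)^d$ points. By Jensen's inequality, $u(r')$ and $u(r)$ are both within $CG(r\omega,\tau(r))$ of the minimizer $a$ in the definition of $G(r\omega,\tau(r))$. Apply Lemma \ref{chain}.
\end{proof}

\begin{Le}\label{energy}
Let $\cB:=\{t>0:\Lambda(t)>2t^{2d}\varphi(t)\}$. Then
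\begin{align}
\int_{\R^d}\Lambda(8h(x))\,G(x,h(x))^2\,\frac{dx}{h(x)^d}&\le C\cD(f),\label{E1}\\
\sup_{t\ge1}\Lambda(8t)E(t)&\le C\cD(f),\label{E2}\\
\int_{\{t\ge1:\ 8t\notin\cB\}}\Lambda(8t)E(t)\,\frac{dt}t&\le C\cD(f).\label{E3}
\end{align}
\end{Le}

\begin{proof}
Write $e(y)=\sum_{z\ne y}\varphi(|y-z|)(f(y)-f(z))^2$, so that $\sum_ye(y)=2\cD(f)$. Fix $t\ge h(x)$ and give each $z\in S$ the weight $\varphi(|z-x|+4t)$. The total weight $W$ is finite because $w_S$ is, and \eqref{dens} gives
$$
W\ge\theta d\int_0^\infty s^{d-1}\varphi(s+5t)\,ds\ge c\,T(8t).
$$
Let $a$ be the weighted mean of $f$. For $y\in S\cap B_{x,4t}$ we have $\varphi(|y-z|)\ge\varphi(|z-x|+4t)$, so $e(y)\ge W(f(y)-a)^2$ by Jensen's inequality. It follows that
\begin{equation}\label{local}
\Lambda(8t)\,G(x,t)^2\le C\sum_{y\in S\cap B_{x,4t}}e(y).
\end{equation}
Integration in $x$ yields \eqref{E2}. If $|x-y|<4h(x)$, then $\frac23h(y)\le h(x)\le2h(y)$. Thus $\int\one_{\{|x-y|<4h(x)\}}h(x)^{-d}dx\le C$ for every $y$, and \eqref{local} also yields \eqref{E1}.

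Since $B_{x,4t}$ contains at least $\theta t^d$ points, $G(x,t)^2$ is at most $Ct^{-2d}$ times the sum of $(f(y)-f(z))^2$ over $y,z\in S\cap B_{x,4t}$. Hence
$$
E(t)\le Ct^{-2d}\sum_{|y-z|<8t}(f(y)-f(z))^2 .
$$
To obtain \eqref{E3} it now suffices to show that $\int_{(r,\infty)\setminus\cB}T(s)s^{-d-1}ds\le2\varphi(r)$ for all $r>0$. For each $s'\in(r,\infty)\setminus\cB$,
$$
\int_{s'}^\infty T(s)s^{-d-1}ds\le T(s')(s')^{-d}\le2\varphi(s')\le2\varphi(r).
$$
Let $s'$ tend to the infimum of $(r,\infty)\setminus\cB$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
Choose $r_0$ so large that $h(x)\le|x|$ for $|x|\ge r_0$. Let $f$ be finitely supported and equal to $1$ on $S\cap B_{0,5r_0}$. By (T), it suffices to show that $\cD(f)\ge c$.

\medskip
\noindent{\sl The case $d\ge3$.} Apply Lemma \ref{ray} with $\tau(r)=h(r\omega)$ and average over $\omega$. Schwarz' inequality, \eqref{E1} and \eqref{U} give
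$$
c\le\Bigl(\int_{|x|\ge r_0}\frac{G(x,h(x))}{h(x)|x|^{d-1}}\,dx\Bigr)^2\le C\cD(f)\,J,\qquad
J:=\int_{\{|x|\ge h(x)\}}\frac{h(x)^{d-2}}{|x|^{2d-2}}\,dx .
$$
By stationarity,
$$
\bbE J=\bbE\Bigl[h(0)^{d-2}\int_{|x|\ge h(0)}|x|^{2-2d}dx\Bigr].
$$
The expression in brackets is a finite constant, whatever the value of $h(0)$. So $J<\infty$ a.s., which concludes this case.

\medskip
\noindent{\sl Preparation for $d\le2$.} By \eqref{U} and monotonicity, we may take $t_0\ge e$ such that $\Lambda$ is non-decreasing on $[t_0,\infty)$. We also take $r_0\ge t_0^2$. Almost everywhere on $\cB$ we have $t\Lambda'=d\Lambda-t^{2d}\varphi\ge\Lambda/2$. Therefore $\sigma_1(t):=\Lambda(8t)^{-1/2}\one_\cB(8t)$ satisfies
\begin{equation}\label{s1}
\int_{t_0}^\infty\sigma_1(t)\,\frac{dt}t\le2\int_{8t_0}^\infty\Lambda'\Lambda^{-3/2}\,dt<\infty .
\end{equation}
Put $\sigma(t):=1/\Lambda(8t)+\sigma_1(t)$. If $8t\in\cB$, then \eqref{E2} gives $E(t)/\sigma(t)\le C\cD(f)\sigma_1(t)$. For the other values of $t$ we use \eqref{E3}. Altogether,
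\begin{equation}\label{E4}
\int_{t_0}^\infty\!\int_{\{h\le t\}}\frac{G(x,t)^2}{\sigma(t)}\,\frac{dx\,dt}{t^{d+1}}\le C\cD(f).
\end{equation}

\medskip
\noindent{\sl The case $d=1$.} Apply Lemma \ref{ray} with $\omega=1$ and $\tau(r)=vr$, and average over $v\in[1,2]$. Schwarz' inequality and \eqref{E4} give
$$
c\le\Bigl(\int_{r_0}^\infty\!\int_r^{2r}G(r,t)\,\frac{dt\,dr}{rt}\Bigr)^2\le C\cD(f)\int_{t_0}^\infty\sigma(t)\,\frac{dt}t .
$$
The last integral is finite by \eqref{U} and \eqref{s1}.

\medskip
\noindent{\sl The case $d=2$.} Let $\nu$ be the law of $\log h(0)$, and let $m_0$ be the function associated with $\nu$ in Lemma \ref{otel}. Set $m(u)=\min\{m_0(u),u/2\}$ for $u\ge2$. Then $m$ is $1$-Lipschitz and
\begin{equation}\label{m}
\nu\bigl((u-m(u),u+m(u))\bigr)\le\frac1{m(u)},\qquad\int_2^\infty\frac{du}{m(u)^2}<\infty .
\end{equation}
Let $u_0=2\log t_0$ and $\rho(u)=1/\Lambda(8e^{u/2})$. Then $\rho\in L^2(u_0,\infty)$ by \eqref{U}, and so
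\begin{equation}\label{rhom}
\int_{u_0}^\infty\frac{\rho(u)}{m(u)}\,du<\infty .
\end{equation}

For $v\in[0,1]$, the function $\tau_v(r)=r\exp(-v\,m(\log r))$ is $2$-Lipschitz and lies between $\sqrt r$ and $r$. Apply Lemma \ref{ray} with $\tau(r)=\max\{h(r\omega),\tau_v(r)\}$ and average over $\omega$ and $v$. We split the integral according to which term attains the maximum. In the second case we change variables from $v$ to $t=\tau_v(r)$, so that $|dv|=dt/(mt)$. Writing $u=\log|x|$ and $m=m(u)$, we obtain $c\le I_1+I_2$, where
\begin{align*}
I_1&=\int_{|x|\ge r_0}\one_{\{u-m<\log h(x)\le u\}}\,\frac{G(x,h(x))}{h(x)|x|}\,dx,\\
I_2&=\int_{|x|\ge r_0}\frac{dx}{m|x|}\int_{|x|e^{-m}}^{|x|}\one_{\{t\ge h(x)\}}\,G(x,t)\,\frac{dt}{t^2}.
\end{align*}
All radii appearing here are at least $e^{u/2}$, so the corresponding values of $1/\Lambda(8\,\cdot)$ are at most $\rho(u)$.

By Schwarz' inequality and \eqref{E1}, $I_1^2\le C\cD(f)J_1$, where
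$$
J_1=\int_{|x|\ge t_0^2}\one_{\{u-m<\log h(x)\le u\}}\,\rho(u)\,\frac{dx}{|x|^2}.
$$
Stationarity, \eqref{m} and \eqref{rhom} give $\bbE J_1\le2\pi\int_{u_0}^\infty\rho(u)\,du/m(u)<\infty$.

By Schwarz' inequality and \eqref{E4}, $I_2^2\le C\cD(f)J_2$, where
$$
J_2=\int_{|x|\ge t_0^2}\frac{dx}{m^2|x|^2}\int_{|x|e^{-m}}^{|x|}\sigma(t)\,\frac{dt}t
\le C\int_{u_0}^\infty\Bigl(\frac{\rho(u)}{m(u)}+\frac1{m(u)^2}\Bigr)du<\infty .
$$
Here we used \eqref{s1}, \eqref{m} and \eqref{rhom}. Hence $\cD(f)\ge c$. \qed

\section{Transience under bounds on void probabilities}\label{voids}

\subsection{The case $\alpha<d$}\label{small}
Assume the integral condition of Theorem \ref{poly} (i). Choose $\varepsilon>0$ so small that $d':=d(1-\varepsilon)/(1+\varepsilon)$ satisfies $2d'>d+\alpha$.

For large $R$, the ball $B_{0,R}$ contains at least $cR^{d(1-\varepsilon)}$ disjoint balls of radius $R^\varepsilon$ with centers in $\Z^d$. By Markov's inequality, the probability that at least half of them are empty is at most $2\psi(R^\varepsilon)$. Let $R_k=\exp((1+\varepsilon)^k)$. The numbers $\log\log R_k^\varepsilon$ are equally spaced and $\psi$ is non-increasing, so $\sum_k\psi(R_k^\varepsilon)<\infty$. The Borel--Cantelli lemma and $R_{k+1}=R_k^{1+\varepsilon}$ show that a.s.\ $S(B_{0,R})\ge cR^{d'}$ for all $R\ge2^{n_0}$, for some finite $n_0$.

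Let $f$ be finitely supported and equal to $1$ on $S\cap B_{0,2^{n_0}}$. Let $F_n$ be its mean over $S\cap B_{0,2^n}$. Then $F_{n_0}=1$, $F_n\to0$, and for $n\ge n_0$
$$
(F_{n+1}-F_n)^2\le C\,2^{-2nd'}\sum_{y,z\in S\cap B_{0,2^{n+1}}}(f(y)-f(z))^2\le C\,2^{n(d+\alpha-2d')}\cD(f).
$$
Summing the square roots gives $\cD(f)\ge c$, and (T) applies. \qed

\subsection{A criterion in dimension $d\ge3$}
The transience statements of Theorem \ref{poly} (ii) and Theorem \ref{stretched} are special cases of the next result. For the latter, take $\kappa>2$ with $\delta\kappa^\beta\le(d-1)a$.

\begin{Pro}\label{crit}
Let $d\ge3$ and suppose that $\varphi(2t)\le q\varphi(t)$ for all $t\ge1$ and some $q<1$. If
\begin{equation}\label{test}
\int_1^\infty\frac{\psi(t)}{\varphi(\kappa t)^{1/(d-1)}}\,\frac{dt}t<\infty
\end{equation}
for some $\kappa>2$, then $(S,\varphi)$ is a.s.\ transient.
\end{Pro}

\begin{proof}
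Choose $\eta\in(0,1/4]$ with $2(1+\eta)^4\le\kappa$, and put $\lambda=2+2\eta$. In this proof $h(x):=1\vee{\rm dist}(x,S)$ and $r_0:=h(0)$. Thus $h$ is $1$-Lipschitz and $h(x)\le2|x|$ for $|x|\ge r_0$. We first show that for every unit vector $\omega$, a.s.,
\begin{equation}\label{I}
I(\omega):=\int_{r_0}^\infty\frac{h(r\omega)^{d-2}}{\varphi(\lambda h(r\omega))\,r^{d-1}}\,dr<\infty .
\end{equation}

Set $t_k=(1+\eta)^k$, $M_k=\varphi(\lambda t_{k+1})^{-1/(d-1)}$ and $\varepsilon=\eta/2$. For $k\ge0$ and $n\ge1$, let $A_{k,n}$ be the event $\{h(n\varepsilon t_k\omega)\ge(1-\varepsilon)t_k\}$. For large $k$ we have $(1-\varepsilon)t_k-\sqrt d\ge t_{k-1}$, and therefore $\bbP(A_{k,n})\le\psi(t_{k-1})$.

Consider those $r\ge r_0$ in $((n-1)\varepsilon t_k,n\varepsilon t_k]$ for which $t_k\le h(r\omega)<t_{k+1}$. If there is any such $r$, then $A_{k,n}$ occurs. Each of them satisfies $n\varepsilon t_k\le2r$, because $t_k\le2r$. Consequently
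$$
I(\omega)\le C\sum_{k,n}\one_{A_{k,n}}(M_k/n)^{d-1}.
$$
A series of non-negative terms converges iff it converges after each term is truncated at $1$. Since $d\ge3$, we have $\sum_n\min\{1,(M_k/n)^{d-1}\}\le CM_k$. So the truncated series has expectation at most $C+C\sum_k\psi(t_{k-1})M_k$. This is finite by \eqref{test}, since $\kappa t_{k-2}\ge\lambda t_{k+1}$. This proves \eqref{I}. By Fubini's theorem we may now fix $S$ such that $I(\omega)<\infty$ for almost all $\omega$.

Let $f$ be finitely supported and equal to $1$ on $S\cap B_{0,4r_0}$. Let $\pi(x)$ be the point of $S$ nearest to $x$, with ties broken lexicographically. Define
$$
g(x)^2:=\sum_{y,z\in S}\one_{\{|x-y|\le h(x),\ |y-z|\le\lambda h(x)\}}(f(y)-f(z))^2 .
$$
Given $y\neq z$, put $s=1\vee(|y-z|/\lambda)$. The set of $x$ with $|x-y|\le h(x)$ and $2^js\le h(x)<2^{j+1}s$ has volume at most $C(2^js)^d$. On it, $\varphi(\lambda h(x))\le q^j\varphi(|y-z|)$. Summing over $j\ge0$ we find
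\begin{equation}\label{gen}
\int_{\R^d}g(x)^2\varphi(\lambda h(x))\,h(x)^{-d}\,dx\le C\cD(f).
\end{equation}

If $|x'-x|\le\eta h(x)$, then $|\pi(x')-x|\le(1+2\eta)h(x)$. Hence $|\pi(x')-\pi(x)|\le\lambda h(x)$ and $|f(\pi(x'))-f(\pi(x))|\le g(x)$.

Put $u(r)=f(\pi(r\omega))$, so that $u(r_0)=1$. If $u(r)\ne0$ for arbitrarily large $r$, then $h(r\omega)\ge r-C$ for those $r$, and hence for all $r$ by the Lipschitz property. This forces $I(\omega)=\infty$. So Lemma \ref{chain} applies for almost every $\omega$, and with Schwarz' inequality it gives
$$
\frac c{I(\omega)}\le\int_{r_0}^\infty g(r\omega)^2\varphi(\lambda h(r\omega))\,h(r\omega)^{-d}\,r^{d-1}\,dr .
$$
Integrating in $\omega$ and using \eqref{gen}, we get $\cD(f)\ge c\int d\omega/I(\omega)>0$. Apply (T).
\end{proof}

\section{Recurrent examples with spherical walls}\label{walls}

Let $\cL_0$ be a uniformly distributed translate of $\Z^d$. Given $\cL_0,\dots,\cL_j$, let $\cL_{j+1}$ be uniform among the $2^d$ translates of $2^{j+1}\Z^d$ contained in $\cL_j$. Given periods $P_k$, let $Z_k$ be a uniformly distributed translate of $P_k\Z^d$. The $Z_k$ are independent of each other and of $(\cL_j)$.

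We always choose the periods so that $1$ and the $1/P_k$ are linearly independent over $\mathbb Q$. By the Kronecker--Weyl theorem, translations then act ergodically on each finite subfamily of these lattices, hence on the whole family. So any point process built from them in a translation covariant way is stationary and ergodic.

Given radii $r_k\to\infty$ and $p_k\in(0,1]$ with $\sum_kp_k=\infty$, take $4\le P_k\,p_k^{1/d}/r_k\le5$. Let $\Delta_k(x)$ be the distance from $x$ to the union of the spheres of radius $r_k$ centered at the points of $Z_k$. Then
\begin{equation}\label{near}
\bbP(\Delta_k(x)\le s)\le Cp_k\,s/r_k,\qquad 0<s\le r_k .
\end{equation}
The events $\{{\rm dist}(0,Z_k)\le r_k/2\}$ are independent and have probability at least $cp_k$. So a.s., for infinitely many $k$, one of these spheres bounds an open ball $O_k\supset B_{0,r_k/2}$. By (R), recurrence follows if $\cD(\one_{O_k})$ is bounded along these $k$.

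We also note that comparison with an integral gives
\begin{equation}\label{tail}
\sum_{v\in\Z^d,\ |v|\ge t}\varphi(|v|)\le CT(t/2),\qquad t>0 .
\end{equation}

\subsection{Empty walls}\label{empty}
Take $p_k=1$, choose widths $t_k$ with $\sum_kt_k/r_k<\infty$, and set
$$
S:=\{y\in\cL_0:\ \Delta_k(y)\ge t_k\text{ for all }k\ge k_0\}.
$$
For large $k_0$ this process has positive intensity, by \eqref{near}. By ergodicity it is a.s.\ non-empty. An edge leaving $O_k$ has length at least $2t_k$. For each $v\in\Z^d$, at most $Cr_k^{d-1}(|v|\wedge r_k)$ points $y\in\cL_0\cap O_k$ have $y+v\notin O_k$. Thus
\begin{equation}\label{cut}
\cD(\one_{O_k})\le Cr_k^{d-1}\sum_{|v|\ge2t_k}(|v|\wedge r_k)\,\varphi(|v|).
\end{equation}

\medskip
\noindent{\sl Proof of Theorem \ref{main} (ii) for $d\ge3$.} As $\Lambda$ is positive and continuous, the failure of \eqref{U} provides $t_k\ge k$ with $\Lambda(t_k)\le2^{-kd}$. Take $r_k=2^kt_k$. By \eqref{cut} and \eqref{tail}, $\cD(\one_{O_k})\le Cr_k^dT(t_k)\le C$. \qed

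\medskip
\noindent{\sl The example of Theorem \ref{stretched}.} Choose $a'>a$ with $(d-1)a'<\delta2^\beta$. Take $t_k=k!$ and $r_k=\exp(a't_k^\beta)$. The right side of \eqref{cut} then tends to zero, so it remains to check \eqref{expo}.

Define $u_{k_0-1}=d$ and $u_k=t_k+2u_{k-1}$. Then $u_k/t_k\to1$. If $k_0$ is large, $u_k\le2t_k\le r_k$ for all $k\ge k_0$. We claim that every ball $B_{x,u_k}$ contains some $y\in\cL_0$ with $\Delta_i(y)\ge t_i$ for $k_0\le i\le k$.

This is clear for $k=k_0-1$. For the inductive step, move $x$ radially away from the nearest sphere of level $k$. After a distance at most $t_k+u_{k-1}$ we reach a point $x'$ with $\Delta_k(x')\ge t_k+u_{k-1}$. Then $B_{x',u_{k-1}}\subset B_{x,u_k}$, and $\Delta_k\ge t_k$ on the smaller ball. The inductive hypothesis for that ball proves the claim.

Consequently, if $S(B_{x,u_k})=0$, then $\Delta_i(x)\le t_i+u_k\le2t_i$ for some $i>k$. By \eqref{near}, $\psi(u_k)\le Ct_{k+1}/r_{k+1}$. Hence
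$$
\int_{u_k}^{u_{k+1}}e^{at^\beta}\psi(t)\,dt\le Ct_{k+1}^2\exp\bigl(au_{k+1}^\beta-a't_{k+1}^\beta\bigr),
$$
which is summable in $k$. \qed

\subsection{Graded walls: the examples of Theorem \ref{poly} (ii)}
To reach the exponent $\gamma:=\gamma_c$ we thin the lattice gradually near each sphere. Given random functions $\ell_k\ge0$ independent of $(\cL_j)$, put $\ell=\sup_k\ell_k$ and
$$
S:=\{y\in\cL_0:\ y\in\cL_j\text{ whenever }2^j\le\ell(y)\}.
$$
For every $L>0$, the points of $S$ where $\ell\ge L$ are at mutual distance at least $L/2$. If $d2^j\le t<d2^{j+1}$ with $j\geq0$, then $B_{x,t}$ contains a point $y\in\cL_j$. This point belongs to $S$ unless $\ell(y)\ge2^{j+1}$. By independence,
\begin{equation}\label{psil}
\psi(dL)\le\sup_{y\in\R^d}\sum_k\bbP(\ell_k(y)\ge L),\qquad L\ge1 .
\end{equation}

We next estimate the conductance across one sphere. Let $O$ be a ball of radius $r$, let $1\le t\le r$ and $b>0$. Suppose that
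\begin{equation}\label{profile}
\ell(y)\ge t\,\min\bigl\{1,\bigl(t/{\rm dist}(y,\partial O)\bigr)^{1/b}\bigr\}
\end{equation}
for all $y$ within distance $s$ of $\partial O$, where $s\ge t$. Then no edge leaving $O$ is shorter than $t/2$. The edges leaving $O$ with length in $[s/2,s)$ have both ends within distance $s$ of $\partial O$, where $\ell\ge L:=t(t/s)^{1/b}$. There are at most $Cr^{d-1}sL^{-d}$ choices for the inner end, and then at most $C(s/L)^d$ for the outer end. Since $(1+\gamma)(d-1)=2d+\alpha-1$, these edges have total conductance at most
\begin{equation}\label{shell}
Cr^{d-1}s^{1-\alpha}L^{-2d}=C\Bigl(\frac r{t^{1+\gamma}}\Bigr)^{d-1}\Bigl(\frac st\Bigr)^{1-\alpha+2d/b}.
\end{equation}

\medskip
\noindent{\sl The case $\alpha>d$.} Here $2d/(\alpha-1)<\gamma$, and we fix $b$ strictly between these two numbers. Take $t_k=2^k$, $r_k=t_k^{1+\gamma}$ and $p_k=\zeta(dt_k)$, so that $\sum_kp_k=\infty$. Define
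$$
\ell_k(y)=t_k\min\{1,(t_k/\Delta_k(y))^{1/b}\}.
$$
Summing \eqref{shell} over $s=t_k,2t_k,4t_k,\dots$ gives $\cD(\one_{O_k})\le C$.

For $L\ge1$, the inequality $\ell_k(y)\ge L$ requires $t_k\ge L$ and $\Delta_k(y)\le t_k(t_k/L)^b\le r_k$. By \eqref{psil} and \eqref{near},
$$
\psi(dL)\le C\sum_{k:\ t_k\ge L}p_k\,t_k^{b-\gamma}L^{-b}\le C\zeta(dL)L^{-\gamma}.
$$
This is the required stationary example. The choice $\zeta\equiv1$ gives $\psi(t)\le Ct^{-\gamma}$.

\medskip
\noindent{\sl The case $\alpha=d$.} We now use one sphere per scale, centered at the origin. Take $b=\gamma$, so that the last exponent in \eqref{shell} vanishes. For large $k$ let $t_k=2^k$ and $R_k=t_k^{1+\gamma}/k$. Let $r_k$ be uniform on $[R_k,2R_k]$ and let $\chi_k$ be a Bernoulli variable of mean $1/k$, all independent. With $\Delta_k(y)=\bigl||y|-r_k\bigr|$, define
$$
\ell_k(y)=\chi_k\,\one_{\{\Delta_k(y)\le R_k/2\}}\,t_k\min\{1,(t_k/\Delta_k(y))^{1/\gamma}\}.
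$$
The inequality $\ell_k(y)\ge L$ requires $\chi_k=1$ and $\Delta_k(y)\le kR_kL^{-\gamma}$, which has probability at most $2L^{-\gamma}$. It also requires $R_k/2\le|y|\le5R_k/2$, which holds for at most two values of $k$. So \eqref{psil} gives $\psi(t)\le Ct^{-\gamma}$.

Almost surely $\chi_k=1$ infinitely often. For such $k$ take $O=B_{0,r_k}$. Each of the $O(k)$ dyadic lengths $s\in[t_k,R_k/2]$ contributes at most $Ck^{1-d}$ to $\cD(\one_O)$, by \eqref{shell}. The longer edges contribute at most $Cr_k^dT(R_k/8)\le C$, by \eqref{tail}. Recurrence follows from (R). \qed

\subsection{The example of Theorem \ref{poly} (i)}
Let $R_k=\exp((d/\alpha)^k)$ and $p_k=\zeta(2R_{k+1})/2$. The divergence of the integral gives $\sum_kp_k=\infty$. Independently for each $k\ge1$, delete from $\Z^d$ the annulus $\{R_k\le|y|<R_{k+1}\}$ with probability $p_k$. Infinitely many annuli are deleted, and for each of them
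$$
\cD(\one_{B_{0,R_k}})\le CR_k^d(R_{k+1}-R_k)^{-\alpha}\le C .
$$
So the walk is recurrent. For $t\ge2$ and $x\in\Z^d$, the ball $B_{x,t}$ contains a lattice point $y$ with $|y|\ge t/2$. If $y$ lies in the $k$-th annulus, then $2R_{k+1}>t$. Hence $y$ is deleted with probability at most $\zeta(t)$. \qed

\section{Dimensions one and two}\label{onetwo}

\subsection{Combining trial functions}
Define
$$
U_n:=\sum_{y\in S,\ |y|<2^{n-1}}\Bigl(\frac{2^n}{1+|y|}\Bigr)^{1/2},\qquad
V_n:=\sum_{z\in S,\ |z|\ge2^n}\varphi(|z|/2).
$$
If $\sup_x\bbE[S(Q_x)]<\infty$, comparison with integrals gives, for large $n$,
\begin{equation}\label{UV}
\bbE U_n\le C2^{nd},\qquad\bbE V_n\le CT(2^{n-3}).
\end{equation}
The same bounds hold without expectations when $S$ lies in a translate of $\Z^d$.

\begin{Le}\label{combine}
For all large $n$, let $f_n:S\to[0,1]$ equal $1$ on $B_{0,2^n}$ and $0$ outside $B_{0,2^{n+2}}$. Let $K_n>0$ satisfy $K_n\ge\cD(f_n)+U_nV_n$. If $\sum_n1/K_n=\infty$, then $(S,\varphi)$ is recurrent.
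\end{Le}

\begin{proof}
Let $f=\sum_{n=N}^{N'}\lambda_nf_n$ with $\lambda_n\ge0$ and $\sum\lambda_n=1$. Suppose $|y|\le|z|$. Then $f_n(y)\ne f_n(z)$ requires $|y|<2^{n+2}$ and $|z|\ge2^n$. The numbers $((1+|y|)2^{-n})^{1/2}$ have bounded sum over the $n\ge0$ with $|y|<2^{n+2}$. By Schwarz' inequality,
$$
(f(y)-f(z))^2\le C\sum_n\lambda_n^2\Bigl(\frac{2^n}{1+|y|}\Bigr)^{1/2}(f_n(y)-f_n(z))^2 .
$$
If $|y|\ge2^{n-1}$, the weight in the $n$-th term is bounded. Otherwise that term vanishes unless $|z|\ge2^n$, and then $|y-z|\ge|z|/2$. Hence $\cD(f)\le C\sum\lambda_n^2K_n$. Taking $\lambda_n$ proportional to $1/K_n$ and $N'$ large gives $\cD(f)\le1$, while $f=1$ on $B_{0,2^N}$. Apply (R).
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii) for $d\le2$}\label{low}
Put $\bar\Lambda(t)=\max\{1,\sup_{s\le t}\Lambda(s)\}$ and $\rho_n=1/\bar\Lambda(2^n)$. Since $\Lambda$ is eventually monotone, $\bar\Lambda$ is either bounded or eventually equal to $\Lambda$. So the failure of \eqref{U} implies $\sum_n\rho_n^d=\infty$.

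If $d=1$, the function $M$ of Lemma \ref{shepp} satisfies $M\le2\bar\Lambda$. So $S=\cL_0$ is already recurrent.

Let $d=2$. Define recursively $n_1=1$ and
$$
\sigma_i=1+\sum_{l\le i}\rho_{n_l},\qquad m_i=\lceil\sigma_i^2/\rho_{n_i}\rceil,\qquad n_{i+1}=n_i+m_i .
$$
We claim that
\begin{equation}\label{blocks}
\sum_i\frac1{m_i}<\infty,\qquad\sum_i\rho_{n_i}=\infty .
\end{equation}
The first sum is at most $\sum_i(\sigma_i-\sigma_{i-1})/\sigma_i^2<\infty$, where $\sigma_0=1$. If the second were finite, then $\sigma_i$ would be bounded. Since $\rho_n$ is non-increasing, we would get $\sum_n\rho_n^2\le\sum_im_i\rho_{n_i}^2\le C\sum_i\rho_{n_i}<\infty$, a contradiction.

Take $Z_i$ as in Section \ref{walls}, with periods $P_i\in[2^{n_i-2},2^{n_i-1}]$, and put $t_i=P_i/m_i$. The squares of side $P_i$ centered at the points of $Z_i$ tile the plane. Obtain $S$ from $\cL_0$ by deleting, for every $i\ge i_0$, the points within distance $t_i$ of the boundaries of these squares. Level $i$ deletes a fraction at most $4/m_i$ of the points. By \eqref{blocks} and ergodicity, $S$ is a.s.\ non-empty if $i_0$ is large.

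Fix $i\ge i_0$ and $n_i\le n<n_{i+1}$, and write $R=2^n$, $P=P_i$. Let $\pi(y)$ be the center of the level $i$ square containing $y$, so that $|\pi(y)-y|\le P\le R/2$. Set $f_n(y)=g(|\pi(y)|/R)$, where $g$ equals $1$ on $[0,2]$, equals $0$ on $[3,\infty)$, and is linear in between. Then $f_n$ is as in Lemma \ref{combine}.

If $f_n(y)\ne f_n(y+v)$, then the two points lie in different squares, $|v|\ge t_i$, and one of the points lies in $B_{0,4R}$. For given $v\in\Z^2\setminus\{0\}$ there are at most $CR^2\min\{1,|v|/P\}$ such pairs. For each of them, $|f_n(y)-f_n(y+v)|\le C\min\{1,(P+|v|)/R\}$. Therefore
$$
\cD(f_n)\le C\sum_{t_i\le|v|\le P}P|v|\,\varphi(|v|)+C\sum_{|v|>P}(|v|\wedge R)^2\varphi(|v|).
$$
By \eqref{tail}, $\sum_{|v|\ge s}\varphi(|v|)\le C\bar\Lambda(R)/s^2$ for $s\le R$. Splitting both sums into dyadic shells gives
$$
\cD(f_n)\le C\bar\Lambda(R)\bigl(P/t_i+\log(R/P)\bigr)\le Cm_i/\rho_n .
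$$
By \eqref{UV}, also $U_nV_n\le C/\rho_n$. We can thus take $K_n=Cm_i/\rho_n$, and then $\sum_n1/K_n\ge c\sum_{i\ge i_0}\rho_{n_{i+1}}=\infty$. Lemma \ref{combine} ends the proof. \qed

\subsection{Proof of Theorem \ref{moments}}
{\sl Part (i).} Let $M$ be as in Lemma \ref{shepp}, so that $\sum_n1/M(2^n)=\infty$. Note that $M(R)\ge RT(R)$ and $\frac12M(R)\le M(2R)\le2M(R)$.

Write $R=2^n$, $S_n=S\cap[-8R,8R]$ and $X_n=1+|S_n|/R$. Let $\cG$ be the set of $u\in\R$ such that $|S_n\cap[u-s,u+s]|\le10X_ns$ for all $s>0$. By the Vitali covering lemma, its complement has measure at most $|S_n|/X_n\le R$. So $\cG$ has measure at least $2R$ in each of $[R,4R]$ and $[-4R,-R]$. We may therefore choose $f_n$ as in Lemma \ref{combine}, defined and Lipschitz on $\R$, with $|f_n'|\le R^{-1}\one_\cG$.

For $y<z$ we have $(f_n(y)-f_n(z))^2\le R^{-2}(z-y)\int_y^z\one_\cG(u)\,du$. If $u\in\cG$, at most $(10X_ns)^2$ pairs in $S_n$ satisfy $y\le u\le z$ and $z-y\le s$. Grouping the pairs according to the dyadic size of $z-y$, we see that the edges within $S_n$ contribute to $\cD(f_n)$ at most
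$$
CX_n^2R^{-1}\int_0^{8R}s^2\varphi(s)\,ds\le CX_n^2M(R).
$$
The remaining edges contribute at most $RX_nV_n$. So we can take
$$
K_n=CY_n^2M(2^n),\qquad Y_n:=X_n+U_n/R+RV_n/M(R).
$$
By \eqref{UV}, $\bbE Y_n\le C$.

Put $w_n=1/M(2^n)$ and $W_N=\sum_{n\le N}w_n$, so that $W_N\to\infty$. By Fatou's lemma, $\liminf_NW_N^{-1}\sum_{n\le N}w_nY_n<\infty$ a.s. By Jensen's inequality,
$$
\sum_{n\le N}w_nY_n^{-2}\ge W_N\Bigl(W_N^{-1}\sum_{n\le N}w_nY_n\Bigr)^{-2}.
$$
Hence $\sum_n1/K_n=\infty$ a.s., and Lemma \ref{combine} applies.

\medskip
\noindent{\sl Part (ii).} For $x\in\cL_0$, let $k(x)$ be the largest $k$ such that, for some $i$, the $i$-th coordinate of $x$ equals that of a point of $\cL_k$. Given $\cL_0$, we have $k(x)\ge k$ with probability at most $d2^{-k}$. Replace $x$ by a cluster of $N(x)=\lceil(1+k(x))2^{k(x)/d}\rceil$ points, placed by a fixed rule within distance $1/4$ of $x$.

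The resulting process is stationary and ergodic, and has all moments of order $p<d$. For $d=2$ it has finite intensity, so $w_S<\infty$. For $d=1$ and $\varphi=\varphi_{{\rm p},1}$, the same follows from $\bbE\sum_x(N(x)/(1+x^2))^{3/4}<\infty$.

A unit flux spread evenly over the edges between the clusters of $x$ and $x'$ has energy at most $[N(x)N(x')\varphi(|x-x'|+1)]^{-1}$. Let $x_k$ be the point of $\cL_k$ in $[2^k,2^{k+1})^d$.

If $d=1$, send such a flux from $x_k$ to $x_{k+1}$ for each $k\ge1$. The $k$-th step has energy at most $C/k^2$.

If $d=2$, join $x_k$ to $x_{k+1}$ by a horizontal and then a vertical nearest neighbor path in $\cL_0$. This path has at most $2^{k+3}$ steps, and $k(\cdot)\ge k$ along it. Sending the flux along it costs at most $C2^k/(k^22^k)=C/k^2$. The paths for different $k$ share no edge.

In both cases we obtain a flux of finite energy from a finite set to infinity, so the walk is transient. \qed

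\appendix
\section{Two deterministic lemmas}

\begin{Le}\label{otel}
Let $\nu$ be a probability measure on $\R$ and define
$$
m_0(u):=\sup\bigl\{m>0:\ m\,\nu((u-m,u+m))\le1\bigr\}.
$$
Then $1\le m_0<\infty$, the defining inequality holds for all $0<m\le m_0(u)$, the function $m_0$ is $1$-Lipschitz, and $\int_\R m_0(u)^{-2}du\le72$.
\end{Le}

\begin{proof}
The first two claims hold because $m\,\nu((u-m,u+m))$ is non-decreasing and left-continuous in $m$, is at most $m$, and tends to infinity. If $m$ is admissible at $u$, then $m-|u-u'|$ is admissible at $u'$ whenever it is positive. This gives the Lipschitz property.

Call a dyadic interval $I$ of length $|I|\ge1$ \emph{heavy} if $|I|\nu(I)>1/3$. If $m_0(u)<2^k$, then the dyadic interval of length $2^k$ containing $u$, or one of its two neighbors, is heavy. Splitting $\R$ into the sets $\{2^{k-1}\le m_0<2^k\}$, $k\ge1$, we get
$$
\int_\R m_0^{-2}\,du\le12\sum_{I\text{ heavy}}\frac1{|I|}.
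$$
Every heavy interval contains a minimal heavy interval $J$. The dyadic intervals $I\supset J$ satisfy $\sum1/|I|=2/|J|<6\nu(J)$. Minimal heavy intervals are disjoint, so the sum over all heavy $I$ is at most $6$.
\end{proof}

The last lemma is a form of Shepp's criterion for unimodal walks \cite{Sh}.

\begin{Le}\label{shepp}
Let $d=1$ and
$$
M(R):=\frac1R\int_0^\infty(s\wedge R)^2\varphi(s)\,ds=\frac2R\int_0^R\Lambda(s)\,ds .
$$
Then $(\Z,\varphi)$ is recurrent iff $\sum_n1/M(2^n)=\infty$.
\end{Le}

\begin{proof}
By \cite[Section 8]{Sp}, the walk is recurrent iff $\int_0^\pi d\xi/H(\xi)=\infty$, where $H(\xi)=\sum_{k\ge1}\varphi(k)(1-\cos k\xi)$. Uniformly in $N\ge1$ and $0<\xi\le\pi$, the sums $\sum_{k\le N}(1-\cos k\xi)$ and $\sum_{k\le N}(1\wedge k\xi)^2$ are both comparable to $N(1\wedge N\xi)^2$. A non-increasing sequence tending to zero is a positive combination of indicators of sets $\{1,\dots,N\}$. So $H(\xi)$ is comparable to $\sum_k\varphi(k)(1\wedge k\xi)^2$, and hence to $\xi M(1/\xi)$. Finally, $M(2R)/M(R)\in[\frac12,2]$, which allows us to replace the integral by the sum.
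\end{proof}

\end{document}
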